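\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Jac}{Jac}
\newcommand{\FF}{{\mathbf{F}}}
\newcommand{\PP}{{\mathbf{P}}}
\newcommand{\ZZ}{{\mathbf{Z}}}
\newcommand{\Fq}{\FF_q}
\newcommand{\calC}{{\mathcal{C}}}
\newcommand{\calH}{{\mathcal{H}}}
\newcommand{\calN}{{\mathcal{N}}}
\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\calV}{{\mathcal{V}}}
\newcommand{\gp}{{\mathfrak{p}}}
\newcommand{\gq}{{\mathfrak{q}}}

\begin{document}

\title[Curves over fields of square order]
{New values for the maximum number of points on curves over finite fields of square order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_q(g)$ be the largest number of rational points on a genus-$g$ curve
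over $\Fq$. We prove that $N_9(5)=32$, $N_{16}(5)=49$, $N_{16}(7)=63$,
$N_{25}(5)=71$, and $N_{25}(6)=80$.

We also show, for every square $q$, that a curve of genus at least $5$ that
misses the Weil bound by between $1$ and $7$ points is either a double cover
of an elliptic curve or has Jacobian in one explicit isogeny class. None of
our proofs uses a computer.
\end{abstract}

\maketitle

\section{Introduction}

The maximum number $N_q(g)$ of rational points on a smooth, projective,
absolutely irreducible curve of genus $g$ over $\Fq$ satisfies Weil's bound
\[ N_q(g)\le q+1+2g\sqrt q. \]
Serre, Ihara, and Oesterl\'e refined this bound (see~\cite{Serre}), and
van der Geer and van der Vlugt~\cite{GV} tabulated the best known upper and
lower bounds for small $q$ and $g$; their tables continue at
\texttt{manypoints.org}. Howe and Lauter~\cite{HL03,HL12} lowered many of the
upper bounds by showing that various isogeny classes contain no Jacobians. In
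particular, they proved in~\cite{HL12} that $N_4(7)=21$ and $N_8(5)=29$.

Exact values nevertheless remain scarce when $g\ge5$. Kudo and
Harashita~\cite{KH} approached the open case $N_9(5)$ by a computer search
through a large family of curves defined over $\FF_3$, and Almeida Filho,
Tafazolian, and Vieira~\cite{ATV} recently proved that $N_{64}(5)=140$. In
this paper we settle five more cases:
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|rr|cl|c|}
\hline
$q$ & $g$ & earlier range & source & $N_q(g)$\\ \hline
$9$  & $5$ & $32$--$35$ & \cite{KH}      & $32$\\
$16$ & $5$ & $49$--$53$ & \cite{GV,HL03} & $49$\\
$16$ & $7$ & $63$--$69$ & \cite{GV,HL03} & $63$\\
$25$ & $5$ & $68$--$72$ & \cite{Howe17}  & $71$\\
$25$ & $6$ & $80$--$82$ & \cite{Howe17}  & $80$\\ \hline
\end{tabular}
\end{center}
We prove all five upper bounds, and we construct a genus-$5$ curve over
$\FF_{25}$ with $71$ points. The earlier ranges come from the papers cited,
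not from the present state of the online tables, so this curve may have been
noticed before.

Our first technique concerns Jacobians that have a maximal elliptic curve as
an isogeny factor. Howe and Lauter showed that there is no such Jacobian when
the complementary factor is ordinary and a certain resultant is
squarefree~\cite[Thm.~3.1]{HL12}; Rybakov~\cite{Rybakov} has studied this
obstruction further. We show, with no assumption of ordinarity, that the
degree of the polarization induced on either factor divides the resultant. In
Section~\ref{S:defect} we combine this with lower bounds on the degree to
describe the curves that come within $7$ of the Weil bound, for every
square~$q$.

Our second technique concerns the divisors $\sqrt q\,P+F(P)$, where $F$ is the
Frobenius morphism. On a curve that attains the Weil bound these divisors are
all linearly equivalent, a fact that underlies the work of Fuhrmann,
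Korchm\'aros, and Torres~\cite{FT,KT}. In Section~\ref{S:residual} we study
curves near the bound, for which the divisors become equivalent after one adds
a correspondence of small degree. The degree counts we use are in the style of
St\"ohr and Voloch~\cite{SV} and of Hefez and Voloch~\cite{HV}.

In Section~\ref{S:values} we derive the five values and some further upper
bounds.

Throughout, $q=\ell^2$ is a square, $k$ is an algebraic closure of $\Fq$, and
$C$ is a curve over $\Fq$ of genus $g\ge2$, with Jacobian $J$ and with $N$
rational points. Its \emph{defect} is $\delta=q+1+2g\ell-N$, and $C$ is
\emph{maximal} if $\delta=0$. We write $C'$ for the twist $C^{(\ell)}$, and
$\varphi\colon C\to C'$ and $\psi\colon C'\to C$ for the $\ell$-power
Frobenius morphisms, so that $F=\psi\varphi$. Linear series, and the words
hyperelliptic and trigonal, refer to $C$ over~$k$.

\section{Curves of small defect}
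\label{S:defect}

Recall that if the characteristic polynomial of Frobenius on $J$ is
$\prod(t^2-x_it+q)$, then the \emph{real Weil polynomial} of $C$ is
$\prod(x-x_i)$. In this section we prove the following theorem.

\begin{theorem}
\label{T:defect}
Suppose $g\ge5$ and $0<\delta\le7$. Then at least one of the following
holds\textup{:}
\begin{itemize}
\item[(a)] $C$ is a double cover of an elliptic curve over $\Fq$.
\item[(b)] $\delta=g$, and $C$ has a model over $\FF_\ell$ whose real Weil
polynomial is $(x-1)^g$ or $(x+1)^g$.
\end{itemize}
If $\delta\le4$, then $C$ is a double cover of an elliptic curve of defect~$4$.
\end{theorem}

Let $V$ be the Verschiebung of $J$ and let $\beta=2\ell+F+V$. The eigenvalues
$z_i=2\ell+x_i$ of $\beta$ are non-negative algebraic integers, and
$z_1+\dots+z_g=\delta$.

By a \emph{splitting} of $J$ we mean the pair $(A,B)$ of abelian subvarieties
attached to a factorization of the real Weil polynomial into two coprime
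nonconstant factors in $\ZZ[x]$. By~\cite[Lem.~2.3]{HL12}, the principal
polarization $\Theta$ pulls back to a product polarization on $A\times B$, and
the group scheme $\Delta=A\cap B$ is the kernel of the polarization induced on
each factor. So $\Delta$ has order $D^2$, where
\[ D=(\Theta^{a}\cdot A)/a!, \qquad a=\dim A. \]
We call $D$ the \emph{index} of the splitting. We have $D>1$, because the
theta divisor of a Jacobian is irreducible.

\begin{lemma}
\label{L:square}
Suppose some but not all of the $z_i$ are $0$, and let $\nu$ be the product of
the nonzero ones. Let $(A,B)$ be the splitting in which $A$ corresponds to the
$z_i$ that vanish. Then $D^2$ divides $\nu$.
\end{lemma}

\begin{proof}
Let $\alpha=\psi_*+\varphi^*\colon\Jac C'\to J$, so that
$\alpha\varphi_*=F+\ell$. The isogeny $\varphi_*$ is the $\ell$-power
Frobenius of $J$, and it takes $A$ and $B$ onto $A^{(\ell)}$ and $B^{(\ell)}$.
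Since $F=-\ell$ on $A$, the map $\alpha$ vanishes on $A^{(\ell)}$. If
$n=\dim B$, then on $B$ the isogeny $F+\ell$ has degree
$\prod(\ell^2+\ell x_i+q)=\ell^n\nu$, while $\varphi_*$ has degree $\ell^n$.
Thus $\alpha$ restricts to an isogeny $B^{(\ell)}\to B$ of degree $\nu$, and
the kernel of this isogeny contains $\Delta^{(\ell)}$.
\end{proof}

The next lemma deals with small indices. The involution in its proof is the
one used in~\cite[Thm.~2.2(b)]{HL12}.

\begin{lemma}
\label{L:index}
Suppose $g\ge5$, and let $(A,B)$ be a splitting of index $D$.
\begin{enumerate}
\item If $D=2$, then $C$ is a double cover of an elliptic curve over $\Fq$
that is isogenous to $A$ or to $B$.
\item If $\dim B=2$, then $D\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $D=2$, so that $\Delta$ has order $4$. In odd characteristic $\Delta$
has a nondegenerate alternating pairing. In characteristic $2$ it is
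self-dual, so over $k$ it is either $\ZZ/2\ZZ\times\mu_2$ or of local-local
type. In every case $2\Delta=0$. Therefore the automorphism $(1,-1)$ of
$A\times B$ descends to an involution of $(J,\Theta)$, and by Torelli's
theorem~\cite[Appendix]{Lauter} this involution or its negative comes from an
involution of $C$ over $\Fq$.

Let $f\colon C\to Y$ be the quotient map and let $\gamma$ be the genus of $Y$.
The image of $f^*\colon\Jac Y\to J$ is $A$ or $B$, and $\Theta$ pulls back to
twice the principal polarization of $\Jac Y$. Hence
$2^\gamma=D\cdot\#\ker f^*$. For a separable double cover, the group scheme
$\ker f^*$ has order $2$ if $f$ is unramified and is trivial otherwise. In the
first case $\gamma=2$ and $g=3$, which we have excluded. So $\gamma=1$, and
(1) follows.

Now suppose $\dim B=2$. By (1) we have $D\ne2$; suppose $D=3$. Let $X$ be the
abelian surface $J/A$, and let $j\colon C\to X$ be obtained from an
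Abel--Jacobi map. The self-intersection of the cycle $j_*C$ is the degree of
the map $C\times C\to X$ given by $(P,Q)\mapsto j(P)+j(Q)$. Let $W_2$ be the
image of $C\times C$ in $J$. By Poincar\'e's formula this degree is
\[ 2(W_2\cdot A)=2(\Theta^{g-2}\cdot A)/(g-2)!=6. \]
Since $6$ is squarefree, $j$ is birational onto its image. By adjunction the
image has arithmetic genus $4$, which contradicts $g\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:defect}}]
First suppose that no $z_i$ is $0$. The $z_i$ are then totally positive with
sum at most $g+2$. Smyth's classification~\cite{Smyth}, in the form given
in~\cite[\S II.2]{Serre} and~\cite[\S1]{Howe21}, shows that
$\prod(t+1-z_i)=t^jw(t)$, where $w$ is one of
\begin{gather*}
1,\quad t-1,\quad t-2,\quad (t-1)^2,\quad t^2-t-1,\quad t^2-2t-1,\quad t^2-2t-2,\\
(t-1)(t^2-t-1),\quad t^3-2t^2-t+1,\quad (t^2-t-1)^2.
\end{gather*}
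Since $g\ge5$ we have $j>0$. If $w\ne1$, take the splitting $(A,B)$ with
$\beta=1$ on $A$. Then $\Delta$ lies in the kernel of $\beta-1$ on $B$, which
has order $w(0)^2\le4$. So $D=2$, and Lemma~\ref{L:index} gives~(a).

If $w=1$, then $\delta=g$, the variety $J$ is ordinary, and
$F^2+(2\ell-1)F+q=0$. The element $\pi_0=F+\ell$ of $\ZZ[F]$ satisfies
$\pi_0^2=F$ and $\pi_0+\bar\pi_0=1$. By Galois
descent~\cite[Thms.~5.2 and~5.3]{HL12}, $C$ has a model over $\FF_\ell$ whose
Frobenius has the characteristic polynomial of $\pi_0$ or of $-\pi_0$. This
is~(b).

Now suppose some $z_i$ is $0$, and let $n$ be the number of nonzero $z_i$.
With notation as in Lemma~\ref{L:square} we have $\nu\le(7/n)^n<13$, so $D$ is
$2$ or $3$. If $D=2$ we have~(a). If $D=3$ then $\nu=9$, which forces
$2\le n\le4$. Lemma~\ref{L:index}(2) shows that $n\ne2$.

Suppose $n=4$. If a nonzero $z_i$ were at most $1$ we would have $\nu\le2^3$,
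and if one were at least $3$ we would have $\nu\le3(4/3)^3<9$. So all four lie
in the interval $(1,3)$, and the product of the four numbers $z_i-2$ is an
integer of absolute value less than $1$. Then some $z_i$ equals $2$ and $\nu$
is even, a contradiction.

Suppose $n=3$. Then $\delta=7$, and the nonzero $z_i$ are the roots of
$z^3-7z^2+cz-9$, where $3\cdot9^{2/3}\le c\le49/3$. For $c=13,14,15,16$ the
discriminant is $-300,-31,0,-231$, so the cubic is $(z-1)(z-3)^2$. Consider
the splitting that separates off the elliptic curve on which $\beta=1$. Its
group scheme $\Delta$ is killed by $\beta-1$ and by $\beta(\beta-3)$, so it
lies in the $2$-torsion of this elliptic curve. The index is therefore $2$,
and again we have~(a).

Finally, suppose $\delta\le4$. Then $\delta<g$, so some $z_i$ is $0$, and
$\nu\le(4/n)^n\le4$. Thus $D=2$, $\nu=4$, and $n\le2$. By
Lemma~\ref{L:index} we have $n=1$, and $C$ is a double cover of an elliptic
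curve isogenous to $B$. This elliptic curve has defect~$4$.
\end{proof}

\section{Residual correspondences}
\label{S:residual}

In this section we work over $k$, on the surface $S=C'\times C$. Let
$\rho\colon S\to C'$ be the projection, and let $K$ and $K'$ be the canonical
classes of $C$ and $C'$. A \emph{fiber} is a fiber of either projection. If a
divisor $Z$ on $S$ has degree $d$ on the curves $\{y\}\times C$ and degree
$d'$ on the curves $C'\times\{R\}$, we set
\[ \theta(Z)=dd'-Z^2/2. \]
This is half of Castelnuovo's equivalence defect. It is unchanged when we add
fibers to $Z$ or replace $Z$ with $-Z$.

Let $T_1=\{(y,\psi y)\}$ and $T_2=\{(\varphi P,P)\}$, and let $T=T_1+T_2$. The
restrictions of $T$ to $\{y\}\times C$ and to $C'\times\{R\}$ are
\[ T_y=\ell P+F(P)\quad(\text{where }y=\varphi P)
   \qquad\text{and}\qquad T^R=\ell\,\psi^{-1}(R)+\varphi(R). \]
We have $T_i^2=-\ell(2g-2)$ and $T_1\cdot T_2=N$, so
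\begin{equation}
\label{EQ:T}
\theta(T)=\delta \qquad\text{and}\qquad T\cdot T_2=(\ell+1)^2-\delta.
\end{equation}
The $\ell$th-power automorphism of $k$ exchanges $C$ with $C'$ and $T_1$ with
$T_2$. So every true statement about $(S,T)$ has a true \emph{mirror image} in
which the two factors exchange roles.

\begin{definition}
A \emph{residual divisor} is an effective divisor $Z$ on $S$, containing no
fibers, such that $\calO(T+Z)\cong L'\boxtimes L$ for line bundles $L'$ on
$C'$ and $L$ on~$C$. We write $m=\deg L$ and $m'=\deg L'$. The \emph{rank} of
$Z$ is the rank of the tensor $s\in H^0(L')\otimes H^0(L)$ that defines $T+Z$.
\end{definition}

A residual divisor has $\theta(Z)=\delta$, and its two degrees are $m-\ell-1$
and $m'-\ell-1$. The following proposition produces residual divisors of small
degree.

\begin{proposition}
\label{P:residual}
Let $h=h^0(T_y)$ for general $y$. Let $\calH=\rho_*\calO(K-T)$, a vector
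bundle of rank $r=h+g-\ell-2$, and let $b=-\deg\calH-r(\ell+1)$. Let $\tau$ be
the length of the torsion of $R^1\rho_*\calO(K-T)$.
\begin{enumerate}
\item If $h=1$, then $b+\tau=\delta-\ell-1$.
\item If $h=2$, then $b\le(\ell-1)(\delta-\ell-1)/\ell$.
\item Suppose $r\ge1$. Let $R_1,\dots,R_{r-1}$ be general points of $C$, and
let $\calN\subseteq\calH$ consist of the sections that vanish on every
$C'\times\{R_i\}$. Then $\calN$ is a line bundle, and there is a residual
divisor with
\[ L'=\calN^{-1},\qquad m\le 2g-1-r,\qquad m'\le\ell+1+b. \]
If $m'=\ell+1+b$, then $\calN\cong(\det\calH)(\sum T^{R_i})$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Riemann--Roch theorem on $S$ says that
$\chi(\calO(Z))=(d+1-g)(d'+1-g)-\theta(Z)$, so
\[ \deg\rho_*\calO(Z)-\deg R^1\rho_*\calO(Z)=(d+1-g)d'-\theta(Z). \]
For $Z=K-T$ the right side is $-(g-\ell-2)(\ell+1)-\delta$. By relative
duality, the dual of $R^1\rho_*\calO(K-T)$ is the rank-$h$ bundle
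$\calV=\rho_*\calO(T)$. Therefore
\begin{equation}
\label{EQ:b}
b+\tau=\delta+\deg\calV-h(\ell+1).
\end{equation}
Since $T$ contains no fibers, the constants form a subbundle $\calO$ of
$\calV$. This proves~(1).

Suppose $h=2$. Restriction to $T_2\cong C$ gives a map of line bundles
$\varphi^*(\calV/\calO)\to\calO(T)|_{T_2}$. It is nonzero, because otherwise
the generic fiber of $\rho$ would have a nonconstant function whose only pole
is a simple pole at the rational point $T_1$. By~\eqref{EQ:T} we get
$\ell\deg\calV\le(\ell+1)^2-\delta$, and (2) follows from~\eqref{EQ:b}.

For (3), note that $\calN$ is the kernel of the evaluation map
$\calH\to\bigoplus\calO(-T^{R_i})$, which is generically surjective because
the $R_i$ are general. So $\calN$ is a line subbundle, and
\[ \deg\calN\ge\deg\calH+(r-1)(\ell+1)=-(\ell+1+b). \]
If equality holds then the evaluation map is surjective, and we get the stated
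formula for $\calN$. The zero divisor of the map $\rho^*\calN\to\calO(K-T)$
contains no curve $\{y\}\times C$, because $\calN$ is saturated. Deleting its
components of the form $C'\times\{R\}$, of which there are at least $r-1$,
leaves the desired residual divisor.
\end{proof}

The next two lemmas restrict the divisors that can occur.

\begin{lemma}
\label{L:graph}
Let $Z$ be an effective divisor on $S$ that contains no fibers. If a general
fiber of one of the projections meets the support of $Z$ in at most one point,
then $g$ divides $\theta(Z)$.
\end{lemma}

\begin{proof}
We may assume $Z=cY$ with $Y$ irreducible. The normalization of $Y$ is purely
inseparable over one factor, so it has genus $g$, and by the Riemann--Hurwitz
formula it is purely inseparable over the other factor as well. The two
projections cannot both factor through Frobenius, so $Y$ is the graph of a
morphism, say of degree $e$. Then $Y^2=-e(2g-2)$ and $\theta(Z)=c^2eg$.
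\end{proof}

If $Z$ is residual of rank $u$, write $s=\sum_{i=1}^u s_i'\otimes s_i$. Since
$T+Z$ contains no fibers, the $s_i$ have no common zero, and neither do the
$s_i'$. They define nondegenerate maps $\iota\colon C\to\PP^{u-1}$ and
$\iota'\colon C'\to\PP^{u-1}$ of degrees $m$ and~$m'$.

\begin{lemma}
\label{L:rank}
Every residual divisor has rank at least $3$. If the rank is $3$ and $\iota$
is separable, then $\ell m'\le2m+2g-2$. If in addition equality holds, then
exactly $(q+1)m-\ell m'$ points $P\in C(k)$ satisfy $\iota(P)=\iota(F(P))$.
\end{lemma}

\begin{proof}
The rank is not $1$, since $T$ is not made up of fibers. If it were $2$, then
$T+Z$ would be defined by an equation $f'(y)=f(P)$ with $f$ and $f'$
nonconstant. Then $f=f'\varphi$ and $f'=f\psi$, so $f=fF$, which is impossible
by degrees.

Suppose the rank is $3$, and view $\iota$ and $\iota'$ as vectors of sections.
Since $s$ vanishes on $T$, the nowhere vanishing vector $\iota'\varphi$ is
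orthogonal to $\iota$ and to $\iota F$. It is also orthogonal to $d\iota$,
because $d\varphi=0$. Therefore
\[ \iota\wedge d\iota=\kappa\cdot\iota'\varphi \qquad\text{and}\qquad
   \iota\wedge\iota F=\lambda\cdot\iota'\varphi \]
for nonzero sections $\kappa$ and $\lambda$ of line bundles of degrees
$2m+2g-2-\ell m'$ and $(q+1)m-\ell m'$. This proves the inequality. In case of
equality, $\iota\wedge d\iota$ vanishes nowhere. The derivative
$d\iota\wedge\iota F$ of $\iota\wedge\iota F$ is then nonzero at each zero of
$\lambda$, so these zeros are simple.
\end{proof}

\section{New values of $N_q(g)$}
\label{S:values}

\begin{theorem}
\label{T:main}
We have
\[ N_9(5)=32,\quad N_{16}(5)=49,\quad N_{16}(7)=63,\quad
   N_{25}(5)=71,\quad N_{25}(6)=80. \]
\end{theorem}

The lower bound for $q=9$ can be found in~\cite[Thm.~1]{KH}, those for $q=16$
in~\cite{GV}, and the one for $N_{25}(6)$ in~\cite[Table~2]{Howe17}. Fuhrmann
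and Torres~\cite{FT} proved that a maximal curve has $g\le(\ell-1)^2/4$ or
$g=\ell(\ell-1)/2$, so in all five cases $\delta>0$.

We will use two elementary bounds. A double cover of an elliptic curve over
$\Fq$ has $N\le2(\ell+1)^2$. A hyperelliptic or trigonal curve with $g\ge5$
has $N\le3(q+1)$, because its pencil of least degree is unique and hence is
defined over~$\Fq$.

\subsection{Proof that $N_9(5)=32$}
Suppose $N\ge33$, so that $\delta\le7$. Case~(a) of Theorem~\ref{T:defect}
would give $N\le32$. In case~(b), the polynomial $(x-1)^5$ predicts $-1$
points over $\FF_3$, and $(x+1)^5$ predicts $-12$ points over $\FF_{27}$. \qed

\subsection{Proof that $N_{25}(5)=71$ and $N_{25}(6)=80$}
If $g=6$ and $N\ge81$ then $\delta\le5$, so we are in case~(a) of
Theorem~\ref{T:defect} and $N\le72$. If $g=5$ and $N\ge72$ then $\delta\le4$,
so $C$ is a double cover of an elliptic curve with $32$ points and $N\le64$.
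These contradictions give both upper bounds.

It remains to produce a curve with $71$ points. Let $E$ be the elliptic curve
$y^2=x^3+2x+1$ over $\FF_5$, and let $C$ be its cyclic cover
\[ w^5-w=xy. \]
In terms of the parameter $t=-x/y$ at infinity we have
$xy=-t^{-5}+4t^{-1}+O(t)$, so $w_1=w+1/t$ satisfies $w_1^5-w_1=3t^{-1}+O(t)$.
The cover therefore has conductor $2\infty$, the curve $C$ has genus $5$, and
each of the four nontrivial characters has an $L$-polynomial of degree~$2$.

The affine points of $E$ are $(0,\pm1)$, $(1,\pm2)$, and $(3,\pm2)$, where
$xy$ takes the values $0,0,\pm2,\pm1$. So each $L$-polynomial has the form
$1+X+cX^2$. The automorphism $y\mapsto-y$ exchanges each character with its
conjugate, so $c$ is real. The reciprocal roots have absolute value $\sqrt5$
and nonzero sum, so $c=5$. The $L$-polynomial of $E$ is $1+X+5X^2$ as well.
Hence $\#C(\FF_{25})=26+5\cdot9=71$. \qed

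\subsection{Proof that $N_{16}(5)=49$}
Suppose $N\ge50$, so that $\delta\le7$. We eliminate the two cases of
Theorem~\ref{T:defect}.

\smallskip
\emph{Case} (a). Let $f\colon C\to E$ be the double cover. Since
$\#E(\FF_{16})\le25$, we have $N=50$ and $\delta=7$, and no ramification point
of $f$ is rational. By the Castelnuovo--Severi inequality $C$ is neither
hyperelliptic nor trigonal, so it has no $g^2_5$, and $h\le2$. If $h=2$,
Proposition~\ref{P:residual} gives $b\le1$ and a residual divisor with
$d'\le1$. Lemma~\ref{L:graph} then says that $5$ divides $\delta$, which is
false.

Thus $h=1$, so that $\calH=0$ and $\tau=2$. In other words, the restriction
map
\[ e\colon H^0(K)\otimes\calO_{C'}\to\rho_*(K|_T) \]
of rank-$5$ bundles has a cokernel of length $2$. So $\det\varphi^*e$ has
exactly $8$ zeros on $C$, counted with multiplicity. We will find $16$.

Because $f$ is a double cover, $K\cong f^*M$ for a line bundle $M$ of degree
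$4$ on~$E$. Let $P_0$ be a ramification point, and let $x$ and $t$ be local
parameters at $P_0$ and $f(P_0)$. Let $t'=dt/dx$, whose order $c$ at $P_0$ is
the different exponent. Let $\Lambda=k[[x]]$ and let $P\in C(\Lambda)$ be the
tautological point. Over $\Lambda$, the map $\varphi^*e$ is restriction to the
divisor $4P+F(P)$, whose two parts are disjoint.

Since $h^0(M)=4$, some primitive element $\mu$ of $H^0(M)\otimes\Lambda$
vanishes on $2f(P)+f(F(P))$. Then $f^*\mu$ is a primitive element of
$H^0(K)\otimes\Lambda$ that vanishes at $F(P)$. In characteristic $2$ we have
\[ (t-t(P))^2\equiv t'(P)^2(x-x(P))^2 \bmod (x-x(P))^4, \]
so the restriction of $f^*\mu$ to $4P$ is divisible by $t'(P)^2$. Hence
$\det\varphi^*e$ vanishes to order at least $2c$ at $P_0$. The different has
degree $8$, so we get at least $16$ zeros, a contradiction.

\smallskip
\emph{Case} (b). Now $N=52$, so $C$ is neither hyperelliptic nor trigonal.
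View $C$ as a curve over $\FF_4$ with Frobenius $\Phi$, so that $C'=C$ and
$\varphi=\psi=\Phi$. Let $I\subset S$ be the diagonal.

If the real Weil polynomial is $(x+1)^5$, then $T+I$ induces $0$ on $J$, so
$I$ is residual with $m=m'=6$. By Clifford's theorem and Lemma~\ref{L:rank}
its rank is $3$, and $\iota$ is separable because there is no $g^2_3$. The
lemma then gives $24\le20$.

So the real Weil polynomial is $(x-1)^5$. Then $C$ has no $\FF_4$-rational
points and has $26$ places of degree $2$. The symmetric divisor $T-I$ induces
$0$ on $J$, so $\calO(T-I)\cong M\boxtimes M$ for some $M$. Restricting to
$I$, which is disjoint from $T$, gives $K\sim2M$. Restricting to a fiber gives
$M\sim4P+\Phi^2P-\Phi P$ for every $P$. Adding these relations for $P$ and for
$\Phi P$, we find that
\begin{equation}
\label{EQ:K}
K\sim4P+3\Phi P+\Phi^3P \qquad\text{for all } P\in C(k).
\end{equation}
In particular, $K\sim4\gp$ for every place $\gp$ of degree $2$.

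Let $\Omega\subset H^0(K)$ be the set of forms fixed by the Cartier operator
$\calC$. Since $J$ is ordinary, $\calC$ is injective on $H^0(K)$, and an
$\FF_2$-basis $\omega_1,\dots,\omega_5$ of $\Omega$ is a $k$-basis of
$H^0(K)$. The elements of $\Omega$ are the forms $dv/v$ for functions $v$ with
even divisor, so $\Omega\cong J[2](k)$, and the nonzero elements of $\Omega$
have even divisors. The relation $\Phi(\Phi-1)=-4$ shows that $\Phi$ acts
trivially on $J[2](k)$, so every element of $\Omega$ is defined over $\FF_4$.

A nonzero $\omega\in\Omega$ cannot vanish at a point $P$ of degree $4$, for
then \eqref{EQ:K} would give $2\Phi^2P+\Phi^3P\sim2P+\Phi P$. So the divisor
of $\omega$ is $2\gp+2\gq$ for places $\gp$ and $\gq$ of degree $2$, and
$2\gp\sim2\gq$.

Given a place $\gp=P+\Phi P$, let $\Omega_\gp$ be the set of forms in $\Omega$
that vanish at $\gp$. We claim that $\dim_{\FF_2}\Omega_\gp=h^0(2\gp)$. Let
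$t\in\FF_4(C)$ be a local parameter at $\gp$, write $\omega_i=v_i\,dt$, and
let $a_i=v_i(P)\in\FF_{16}$. The condition $\calC\omega_i=\omega_i$ says that
$dv_i/dt=v_i^2$. So $\sum\lambda_i\omega_i$ vanishes on $2\gp$ if and only if
\[ \sum_i\lambda_ia_i^{2^j}=0 \qquad\text{for } j=0,1,2,3. \]
By Moore's determinant formula, the rank of this system is the dimension of
the $\FF_2$-span of the $a_i$. Since $K-2\gp\sim2\gp$, the claim follows. By
Clifford's theorem $h^0(2\gp)$ is $1$ or $2$, and we say accordingly that
$\gp$ has type $1$ or type~$2$.

If $\gp$ has type $1$, the one nonzero form in $\Omega_\gp$ has divisor
$4\gp$. If $\gp$ has type $2$, no $\omega\in\Omega_\gp$ has divisor $4\gp$.
Indeed, if $v\omega$ were another nonzero form in $\Omega_\gp$, then
$(v^2+v)\omega$ would be a nonzero regular form killed by $\calC$. So the
three nonzero forms in $\Omega_\gp$ give three distinct places $\gq\ne\gp$
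with $2\gq\sim2\gp$. There are no more, because the pencil $|2\gp|$ defines a
separable map of degree $4$ whose different has degree $16$, and each fiber
$2\gq$ contributes at least $4$ to this degree.

The places of type $2$ therefore fall into classes of four, and each class
accounts for six forms. If there are $n_1$ places of type $1$ and $n_2$ such
classes, then
\[ n_1+4n_2=26 \qquad\text{and}\qquad n_1+6n_2=31, \]
which is impossible modulo $2$. \qed

\subsection{Proof that $N_{16}(7)=63$}
Suppose $N\ge64$, so that $0<\delta\le9$. Then $C$ is neither hyperelliptic
nor trigonal. It is also not a double cover of an elliptic curve over $k$,
because in genus $7$ the corresponding involution would be unique and hence
defined over $\FF_{16}$. It follows that $C$ has no $g^2_5$, and that every
base-point-free net of degree $6$ or $7$ is birational. By Riemann--Roch, line
bundles of degree at most $7$ have $h^0\le3$, and those of degree at most $9$
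have $h^0\le4$.

\smallskip
\emph{Claim. A residual divisor with $m\le11$ and $m'\le9$ has rank $4$.
Consequently $m\ge8$, $m'\ge8$, and $h^0(K'-L')=10-m'$.}

We need only exclude rank $3$. In that case $\iota$ and $\iota'$ are
separable, since there is no $g^2_5$. Lemma~\ref{L:rank} and its mirror image
give $4m'\le2m+12$ and $4m\le2m'+12$, so $m=m'=6$. The lemma then provides
$17\cdot6-24=78$ points with $\iota(P)=\iota(F(P))$. Those that are not
rational lie over singular points of the plane sextic $\iota(C)$. This sextic
has arithmetic genus $10$, so at most $6$ points of $C$ lie over its singular
points. Thus $N\ge72$ and $\delta=1$. But the residual divisor has $d=1$, so
$7$ divides $\delta$ by Lemma~\ref{L:graph}. This proves the claim.

\smallskip
Since there is no $g^2_5$, we have $h\le2$. Suppose $h=2$, so that $r=3$ and
$b\le3$. By Proposition~\ref{P:residual}(3) and the claim, $b=3$, and for
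general $R_1$ and $R_2$ there is a residual divisor with $m'=8$ for which
\[ K'-L'\sim K'+\det\calH+T^{R_1}+T^{R_2} \]
is a $g^1_4$. The class of $T^R$ is not constant, because $\theta(T)\ne0$.
Passing to the mirror image, we find infinitely many $g^1_4$'s $G$ on $C$ such
that $K-G-T_y$ is effective for every $y$.

For a fixed general $y$, the net $|K-T_y|$ maps $C$ birationally onto a plane
curve of degree $6$ or $7$. Each $G$ is the moving part of a pencil in this
net, so it is cut out by the lines through a singular point. There are only
finitely many singular points, and we have a contradiction.

Therefore $h=1$, so that $r=2$ and $b\le\delta-5\le4$. For general $R$, let
$\calN_R\subset\calH$ be the line bundle of Proposition~\ref{P:residual}(3).
By the claim, the associated residual divisor has $m'=8$ or $m'=9$.

Suppose $m'=8$. The mirror image is a residual divisor with $L=K-G$ for a
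$g^1_4$ $G$ and with $\deg L'\ge8$. Multiplication by its tensor $s$ gives a
map $H^0(G)\otimes(L')^{-1}\to\calH$ that is injective on every fiber, and so
is an isomorphism. Then $\deg\calH\le-16$ and $b\ge6$, a contradiction.

Thus $m'=9$ for general $R$. It follows that $b=4$ and $\delta=9$, that
\begin{equation}
\label{EQ:N}
\calN_R\cong(\det\calH)(T^R),
\end{equation}
and that $K'-L'\sim K'+\det\calH+T^R$ is effective of degree $3$. In the
mirror image we obtain a class $M$ on $C$ such that for general $y$ there is a
residual divisor with
\[ K-L\sim M+T_y\sim W_y, \]
where $W_y$ is the unique effective divisor in its class. The $W_y$ are the
restrictions of an effective divisor $W$ on $S$ that is linearly equivalent to
$T$ up to fibers, so $\theta(W)=9$.

Let $W_0$ be $W$ with its fibers deleted. Since $7$ does not divide $9$,
Lemma~\ref{L:graph} shows that $W_0$ meets a general $\{y\}\times C$ in two
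distinct points $R$ and $\tilde R$, and we may assume that both avoid any
given finite subset of $C$. The residual divisor with $L=K-W_y$ gives a
nonzero map $(L')^{-1}\to\calH$ whose image lies in both $\calN_R$ and
$\calN_{\tilde R}$. Hence $\calN_R=\calN_{\tilde R}$, and \eqref{EQ:N} gives
$T^R\sim T^{\tilde R}$. The mirror image of the equality $h=1$ says that
$h^0(T^R)=1$, so $T^R=T^{\tilde R}$ and $R=\tilde R$. This contradiction
completes the proof of Theorem~\ref{T:main}. \qed

\subsection{Further upper bounds}
If $g\ge8$ and $2g\ell>q+4\ell+8$, neither case of Theorem~\ref{T:defect} can
occur. So either there is a maximal curve of genus $g$ over $\Fq$, or
\[ N_q(g)\le q+1+2g\ell-8. \]
The genera of maximal curves are known for $q=25$, $49$, and
$64$~\cite{FT,ATT,ATV}. We find that this bound holds for $q=25$ and
$g\in\{8,9\}$, for $q=49$ and $g\in\{8,10,11,\dots,20\}$, and for $q=64$ and
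$g\in\{8,11,13,14,\dots,27\}$.

There is no maximal curve of genus $6$ over $\FF_{49}$~\cite{ATT}, so the
theorem also gives $N_{49}(6)\le128$. The lower bound in~\cite{Howe17} is
$126$, and we have not been able to close this gap. Nor do we know whether
every curve with $0<\delta<g$ covers a curve of smaller positive genus;
Theorem~\ref{T:defect} proves this only when $g\ge5$ and $\delta\le7$.

\end{document}
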